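\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\w{\wedge}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}

\begin{document}

\title{\bf Small Eigenvalues of the Hodge Laplacian\\ and the Cone of the Euler Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how fast the first positive eigenvalue of the Hodge Laplacian can tend to zero when a manifold collapses with bounded curvature and diameter. Work of Colbois, Courtois and Jammes raised the question of whether it is bounded below by a multiple of the squared volume. We show that in every dimension $n\geq 5$ it is not bounded below by any power of the volume, or of the injectivity radius, whose exponent depends only on $n$. For each exponent, the counterexample is a sequence of metrics on a single manifold, and any valid exponent must grow at least exponentially with the diameter. The proof uses the mapping cone of the curvature form to determine, up to uniform constants, all the small eigenvalues of a collapsed circle bundle. This also gives the optimal exponent for circle bundles over the square of a surface.
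\end{abstract}

\tableofcontents

\section{Introduction}

On a closed Riemannian manifold $(M^n,g)$, the kernel of the Hodge Laplacian on $p$-forms is determined by the topology of $M$. The first positive eigenvalue, which we denote by $\lambda_p(M,g)$, depends on the geometry. All manifolds in this paper are closed, connected and oriented, and we consider metrics whose sectional curvature and diameter satisfy
\begin{align}\label{bounds}
|K|\leq 1\,,\qquad \diam(M,g)\leq D\,.
\end{align}
For functions, these bounds imply a positive lower bound on $\lambda_0$. For forms of positive degree, Colbois and Courtois \cite{CC1} showed that a uniform lower bound holds if the volume is also bounded below, and that it can fail when the volume tends to zero. The number of eigenvalues that become small in a collapse has since been described by Colbois--Courtois \cite{CC2} for circle bundles and by Lott \cite{Lott} for general smooth limit spaces.

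Our interest is in the size of these eigenvalues. When the fibers of a fixed circle bundle are shrunk to length $2\pi\ep$, the volume has order $\ep$ and the small eigenvalues have order $\ep^2$. Colbois and Courtois \cite{CC2} also allowed the bundle to vary. They bounded the small eigenvalues above in terms of $\ep^2\|e\|^2$, where $e$ is the Euler class, and obtained matching lower bounds in special cases, including that of $1$-forms. Jammes \cite{J1} found torus bundles on which $\lambda_1$ is much smaller than the squared injectivity radius. On the other hand, he proved that $\lambda_1\geq c\Vol^2$ for principal torus bundles collapsing onto a fixed base. This led to the question of whether
\begin{align}\label{volsq}
\lambda_p(M,g)\geq c(n,D)\,\Vol(M,g)^2
\end{align}
holds in all degrees under the assumptions \eqref{bounds}; see \cite{J1,J2}.

A weaker bound, by a power of the injectivity radius with exponent depending only on $n$, was stated by Chanillo and Treves \cite{CT}. Mantuano \cite{Man} observed that its proof depends on an incorrect lemma about integer matrices, and proved an exponentially weaker estimate by discretization. We are thus left with two questions:
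\begin{itemize}
\item[(1)] Does \eqref{volsq} hold, at least after replacing the exponent $2$ by a constant depending on $n$?
\item[(2)] What determines the size of the small eigenvalues of a collapsed circle bundle in arbitrary degree, when the Euler class is allowed to vary?
\end{itemize}

\medskip

The answer to the first question is negative.

\begin{thm}\label{main}
Let $n\geq 5$ and $\gamma\geq 2$ be integers. There exist an $n$-manifold $M$, constants $C,D>0$, and metrics $g_k$ on $M$ satisfying \eqref{bounds}, such that $\Vol(M,g_k)\to 0$ and
\begin{align}\label{mainineq}
\lambda_p(M,g_k)\leq C\,\Vol(M,g_k)^{2\gamma}\,,\qquad \lambda_p(M,g_k)\leq C\,\inj(M,g_k)^{2\gamma}
\end{align}
for all $2\leq p\leq n-2$. When $\gamma$ is sufficiently large, one can take $D=2\log\gamma$.
\end{thm}

In particular, if an inequality $\lambda_p\geq c(n,D)\Vol^{\alpha}$ or $\lambda_p\geq c(n,D)\inj^{\alpha}$ holds for all metrics satisfying \eqref{bounds}, with $2\leq p\leq n-2$, $n\geq5$ and $D$ large, then $\alpha\geq e^{D/2}$. Allowing the constant $c$ to depend on the manifold $M$ does not help.

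To answer the second question, we fix the following class of metrics.

\begin{defn}\label{bundledef}
Let $(N^m,h)$ be a Riemannian manifold and let $0<\ep\leq 1$. An {\bf $\ep$-circle bundle} over $N$ is a principal $\R/2\pi\Z$-bundle $\pi:M\to N$ with a connection form $\theta$ and the metric
\begin{align*}
g=\pi^*h+\ep^2\theta^2\,,
\end{align*}
which is required to satisfy $|K|\leq 1$. We write $d\theta=\pi^*\om$, and choose the sign of the Euler class $e$ so that $[\om]=2\pi e$.
\end{defn}

The volume of such a bundle is $2\pi\ep\Vol(N)$. Let $\mu_{p,1}\leq\mu_{p,2}\leq\cdots$ be the eigenvalues of its Laplacian on coexact $p$-forms. By the Hodge decomposition, the positive spectrum on $p$-forms is the union of the lists $\mu_{p-1,i}$ and $\mu_{p,i}$. We give $H^*(N;\R)$ the $L^2$ norm of harmonic representatives, and let $\nu$ be the least positive eigenvalue of the Laplacian of $N$ on forms of all degrees.

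\begin{thm}\label{twosided}
Let $M$ be an $\ep$-circle bundle over $(N^m,h)$ and let $0\leq p\leq m$. Denote by $\sigma_1\leq\cdots\leq\sigma_r$ the non-zero singular values of the cup product map
\begin{align}\label{cup}
[\om]\cup\ :\ H^{p-1}(N;\R)\longrightarrow H^{p+1}(N;\R)\,.
\end{align}
{\rm (A)} There is a constant $c>0$, depending only on $m$ and $\nu$, such that
\begin{align}\label{twosidedineq}
c\,\ep^2\sigma_i^2\ \leq\ \mu_{p,i}\ \leq\ \ep^2\sigma_i^2\quad (1\leq i\leq r)\,,\qquad\qquad \mu_{p,r+1}\geq c\,.
\end{align}
{\rm (B)} There is a constant $c'>0$, depending only on $(N,h)$, such that $\mu_{p,1}\geq c'\Vol(M)^{2r}$. If $m=4$, then in every degree
\begin{align}\label{fourdim}
\lambda_p(M,g)\geq c'\,\Vol(M)^{\max(2,\,b_1(N))}\,.
\end{align}
Moreover, the exponent in \eqref{fourdim} is optimal for $p=2,3$ when $N=\Sigma\times\Sigma$ and $\Sigma$ is a surface of constant curvature $-3/4$.
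\end{thm}

The invariant forms on a circle bundle make up the mapping cone of the wedge product with its curvature. This cone was related to symplectic cohomologies by Tanaka and Tseng \cite{TT}. We use it with the inner product and Laplacian studied by Clausen, Tang and Tseng \cite{CTT}, who compute its cohomology from a finite-dimensional cone. In Section 2 we pass to a finite-dimensional cone by an explicit isomorphism whose norm is controlled, so that the eigenvalues are preserved up to uniform factors. For a fixed bundle, the relation between small eigenvalues and the Euler class is a special case of the adiabatic limit theory of Mazzeo--Melrose \cite{MM} and Forman \cite{Forman}. The point of \eqref{twosidedineq} is that the constants are independent of the bundle.

This uniformity explains Theorem \ref{main}. The curvature bound allows Euler classes of size $1/\ep$. An invertible integer matrix with $\gamma$ rows and entries of size $1/\ep$ can have a singular value of size $\ep^{\gamma-1}$, which is the same phenomenon that invalidates the lemma used in \cite{CT}. In Section 3 we realize such matrices as cup products on the square of a surface, with Euler classes lying in one orbit of the diffeomorphism group. Section 4 contains further examples, among them simply connected ones.

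\section{The cone Laplacian of a circle bundle}

In this section we prove part (A) of Theorem \ref{twosided}. We first reduce to the cone complex, then compare it with a cone on harmonic forms, and finally estimate the eigenvalues.

\subsection{Invariant forms and the cone complex}

For a cochain complex $(C^\bullet,\delta)$ of inner product spaces, with cocycles $Z^p\subset C^p$, set
\begin{align}\label{minmax}
\mu_{p,i}(C)=\inf_V\ \max_{0\neq\phi\in V}\ \frac{\|\delta\phi\|^2}{\dist(\phi,Z^p)^2}\,,
\end{align}
where $V$ ranges over the $i$-dimensional subspaces of $C^p$ with $V\cap Z^p=0$. For the de Rham complex, these numbers are the eigenvalues on coexact $p$-forms; this form of the min-max principle is due to Dodziuk \cite{Dod}. Likewise, for each complex considered below, they are the positive eigenvalues of $\delta^*\delta$ on $C^p$. The list for an orthogonal direct sum is therefore the union of the lists for the summands.

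\begin{lemma}\label{compare}
Let $T:C\to C'$ be an isomorphism of complexes with $\|T\|,\|T^{-1}\|\leq\kappa$. Then $\mu_{p,i}(C')\leq\kappa^4\mu_{p,i}(C)$.
\end{lemma}
\begin{proof}
The map $T$ identifies the cocycles of the two complexes. We have $\|\delta'T\phi\|\leq\kappa\|\delta\phi\|$ and $\dist(T\phi,Z'^{\,p})\geq\kappa^{-1}\dist(\phi,Z^p)$. Substituting in \eqref{minmax} gives the claim.
\end{proof}

Let $M$ be an $\ep$-circle bundle over $N^m$. The circle acts by isometries, so averaging gives an orthogonal decomposition of complexes
\begin{align*}
\Om(M)=\Om(M)^{S^1}\oplus\Om_0(M)\,,
\end{align*}
where $\Om_0(M)$ consists of the forms with average zero. The second summand has no small eigenvalues.

\begin{lemma}\label{noninv}
For all $p$, we have $\mu_{p,1}(\Om_0(M))\geq\ep^{-2}$.
\end{lemma}
\begin{proof}
Let $Y$ be the vector field generating the action, so that $|Y|=\ep$. The Lie derivative $\mathcal{L}_Y$ acts on the $j$-th Fourier mode by $\sqrt{-1}\,j$. It is thus invertible on $\Om_0(M)$, with inverse of norm at most one, and this inverse commutes with $d$. By Cartan's formula, every $\phi\in\Om_0(M)$ satisfies
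\begin{align*}
\phi=d\,\mathcal{L}_Y^{-1}\iota_Y\phi+\mathcal{L}_Y^{-1}\iota_Y\,d\phi\,.
\end{align*}
The first term is closed, and the second has norm at most $\ep\|d\phi\|$.
\end{proof}

An invariant $p$-form can be written uniquely as $\pi^*\eta+\ep\,\theta\w\pi^*\xi$ with $\eta\in\Om^p(N)$ and $\xi\in\Om^{p-1}(N)$. Its squared norm is $2\pi\ep(\|\eta\|^2+\|\xi\|^2)$. The factor $2\pi\ep$ cancels in \eqref{minmax}, and we omit it. For a degree two chain map $W$ of $\Om(N)$, define
\begin{align*}
\Cone^p(W)=\Om^p(N)\oplus\Om^{p-1}(N)\,,\qquad d_W=\begin{pmatrix} d & W\\ 0 & -d\end{pmatrix},
\end{align*}
with the direct sum inner product. Since $d\theta=\pi^*\om$, we obtain
\begin{align*}
\Om(M)^{S^1}=\Cone(W)\,,\qquad W=\ep\,\om\w\ .
\end{align*}
Thus the Laplacian on invariant forms is the cone Laplacian of \cite{CTT} for the form $\ep\om$.

The curvature assumption bounds $W$. By O'Neill's formulas \cite[Chapter 9]{Besse}, the plane spanned by $Y$ and the horizontal lift of a unit vector $X$ has sectional curvature $\ep^2|\iota_X\om|^2/4$. At each point, we can write $\om=\sum_j a_j\,u^{2j-1}\w u^{2j}$ in an orthonormal coframe $u^1,\ldots,u^m$. Then $\ep|a_j|\leq 2$, and there are at most $m/2$ terms. Hence
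\begin{align}\label{Wbound}
\|W\|\leq m\,.
\end{align}

\subsection{Reduction to harmonic forms}

Let $P$ be the orthogonal projection of $\Om(N)$ onto the space $\cH$ of harmonic forms, and put $G=d^*\Delta^{-1}(1-P)$. The Hodge decomposition gives
\begin{align*}
1-P=dG+Gd\,,\qquad Pd=dP=0\,,\qquad \|G\|\leq\nu^{-1/2}\,.
\end{align*}
The operator $W_0=PWP$ is a chain map. On $\cH^{p-1}$ it is $\ep$ times the cup product \eqref{cup}, and it vanishes on $\cH^\perp$.

\begin{prop}\label{gauge}
Let $Q=GW+PWG$. The map $T(\eta,\xi)=(\eta+Q\xi,\,\xi)$ is an isomorphism of complexes from $\Cone(W)$ to $\Cone(W_0)$, and
\begin{align*}
\|T\|,\ \|T^{-1}\|\ \leq\ \kappa:=1+2m\nu^{-1/2}\,.
\end{align*}
\end{prop}
\begin{proof}
Since $W$ commutes with $d$, we have
\begin{align*}
(1-P)W=d(GW)+(GW)d\,,\qquad PW(1-P)=(PWG)d\,.
\end{align*}
Adding these and using $dP=0$ yields
\begin{align}\label{homotopy}
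W-W_0=dQ+Qd\,.
\end{align}
On the other hand,
\begin{align*}
d_{W_0}T(\eta,\xi)&=(d\eta+dQ\xi+W_0\xi,\ -d\xi)\,,\\
Td_W(\eta,\xi)&=(d\eta+W\xi-Qd\xi,\ -d\xi)\,,
\end{align*}
and these agree by \eqref{homotopy}. The inverse of $T$ is obtained by replacing $Q$ with $-Q$. Finally, $\|Q\|\leq 2m\nu^{-1/2}$ by \eqref{Wbound}.
\end{proof}

\subsection{Bounding the eigenvalues}

We begin with the lower bounds in \eqref{twosidedineq}. The complex $\Cone(W_0)$ is the orthogonal sum of the finite-dimensional complex $\cH^\bullet\oplus\cH^{\bullet-1}$ and two copies of $\cH^\perp$, one of them shifted. In degree $p$, the first summand contributes the eigenvalues $\ep^2\sigma_1^2,\ldots,\ep^2\sigma_r^2$. All eigenvalues of the other summands are at least $\nu$. Lemmas \ref{compare} and \ref{noninv} and Proposition \ref{gauge} therefore give
\begin{align*}
\mu_{p,i}&\geq\min\left(\kappa^{-4}\ep^2\sigma_i^2,\ \kappa^{-4}\nu,\ \ep^{-2}\right)\qquad (i\leq r)\,,\\
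\mu_{p,r+1}&\geq\min\left(\kappa^{-4}\nu,\ \ep^{-2}\right).
\end{align*}
We have $\ep\leq 1$, and $\ep\sigma_i\leq m$ by \eqref{Wbound}. The lower bounds in \eqref{twosidedineq} follow with
\begin{align*}
c=\kappa^{-4}m^{-2}\min(1,\nu)\,.
\end{align*}

For the upper bound, let $\xi\in\cH^{p-1}$ be orthogonal to $\ker W_0$, and consider $\phi_\xi=(-Q\xi,\xi)$. By \eqref{homotopy},
\begin{align}\label{dphi}
d_W\phi_\xi=(W_0\xi,0)\,.
\end{align}
Suppose that $(\eta',\xi')$ is a cocycle of $\Cone^p(W)$. Then $d\xi'=0$ and $W\xi'=-d\eta'$. Equation \eqref{homotopy} shows that the harmonic form $W_0\xi'$ is exact, and hence zero. So $P\xi'\in\ker W_0$, and $\xi'$ is orthogonal to $\xi$. It follows that
\begin{align}\label{distphi}
\dist(\phi_\xi,Z^p)\geq\|\xi\|\,.
\end{align}
Now let $\xi$ range over the span of the singular vectors belonging to $\sigma_1,\ldots,\sigma_i$. By \eqref{dphi} and \eqref{distphi}, the forms $\phi_\xi$ make up an admissible subspace in \eqref{minmax} on which the quotient is at most $\ep^2\sigma_i^2$. Since $\Cone(W)$ is an orthogonal summand of $\Om(M)$, we conclude that $\mu_{p,i}\leq\ep^2\sigma_i^2$. This proves Theorem \ref{twosided}(A).

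\section{Relation between the eigenvalues and the volume}

It remains to understand how small $\sigma_1$ can be. In this section, $C$ and $c_0$ denote positive constants that may depend on $(N,h)$ and on the fixed data of a construction, but not on the parameters $\ep$ and $k$.

\subsection{Lower bounds from integrality}

The map \eqref{cup} is $2\pi L$, where $L$ is the cup product with $e$. Suppose that its rank $r$ is positive. Then $\Lambda^rL$ is a non-zero element of the lattice
\begin{align*}
\Hom\left(\Lambda^r\big(H^{p-1}(N;\Z)/\mathrm{torsion}\big),\ \Lambda^r\big(H^{p+1}(N;\Z)/\mathrm{torsion}\big)\right).
\end{align*}
Only finitely many such lattices occur, and they are independent of the bundle. The operator norm of $\Lambda^r(2\pi L)$ is $\sigma_1\cdots\sigma_r$. Hence
\begin{align}\label{product}
(\ep\sigma_1)\cdots(\ep\sigma_r)\geq c_0\,\ep^r\,.
\end{align}
Each factor is at most $m$, so $\ep\sigma_1\geq c_0\,m^{1-r}\ep^r$. Together with \eqref{twosidedineq} and $\Vol(M)=2\pi\ep\Vol(N)$, this gives $\mu_{p,1}\geq c'\Vol(M)^{2r}$. For $r=0$, the same bound is the last inequality of \eqref{twosidedineq}.

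Now let $m=4$. If $p\neq2$, then $r\leq1$, and we obtain a lower bound of order $\ep^2$. If $p=2$, the Hodge star identifies \eqref{cup} with the skew-symmetric form
\begin{align*}
(\alpha,\beta)\longmapsto\int_N\om\w\alpha\w\beta\qquad\text{on }\cH^1\,.
\end{align*}
Its non-zero singular values occur in pairs. So for $r>0$ we have $\sigma_1=\sigma_2$, and \eqref{product} gives $(\ep\sigma_1)^2\geq c_0\,m^{2-r}\ep^r$. Since $r\leq b_1(N)$ and $\ep\leq 1$, the inequality \eqref{fourdim} follows.

\subsection{Euler classes on the square of a surface}

The following standard consequence of O'Neill's formulas provides the metrics.

\begin{lemma}\label{realize}
Suppose that $(N,h)$ satisfies $|K|\leq3/4$, and let $e_k\in H^2(N;\Z)$, $k\geq1$, be classes of norm at most $Ck$. For every sufficiently small $\delta>0$, there are $(\delta/k)$-circle bundles over $N$ with Euler classes $e_k$.
\end{lemma}
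\begin{proof}
Choose a connection whose curvature $\om$ is the harmonic representative of $2\pi e_k$. As $\cH^2$ is finite-dimensional, $\|\om\|_{C^1}\leq Ck$. In an orthonormal frame adapted to the fibration, the curvature tensor of $\pi^*h+\ep^2\theta^2$ differs from that of $N\times\R$ by terms linear in $\ep\nabla\om$ and terms quadratic in $\ep\om$ \cite[Chapter 9]{Besse}. For $\ep=\delta/k$, this difference is $O(\delta)$, uniformly in $k$.
\end{proof}

Let $\Sigma$ be a surface of genus $\gamma\geq2$ and constant curvature $-3/4$, and let $N=\Sigma\times\Sigma$. Choose a symplectic basis $x_1,\ldots,x_{2\gamma}$ of $H^1(\Sigma;\Z)$. Let $w$ be the orientation class, and define $x_j^*$ by $x_i\cup x_j^*=\delta_{ij}w$. We use the same letters for classes pulled back from the first factor of $N$, and add primes for the second. An integer matrix $A$ of size $2\gamma$ defines the class
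\begin{align*}
e_A=\sum_{i,j}A_{ij}\;x_i\cup x_j'\ \in H^2(N;\Z)\,.
\end{align*}

\begin{lemma}\label{matrix}
Suppose that $\det A\neq0$. Every $\ep$-circle bundle over $N$ with Euler class $e_A$ satisfies
\begin{align*}
\mu_{2,1}\leq C\,\ep^2\,\frac{|Av|^2}{|v|^2}\qquad\text{for all } 0\neq v\in\R^{2\gamma}\,.
\end{align*}
\end{lemma}
\begin{proof}
Direct multiplication gives
\begin{align*}
e_A\cup\sum_j v_j\,x_j^{*\prime}=\sum_i(Av)_i\;x_i\cup w'\,,\qquad
e_A\cup\sum_i v_i\,x_i^{*}=-\sum_j(A^Tv)_j\;w\cup x_j'\,.
\end{align*}
Thus, in fixed bases, the cup product $H^1(N;\R)\to H^3(N;\R)$ has matrix $A\oplus(-A^T)$. It is invertible, so $\sigma_1$ is its least singular value. The harmonic norms are equivalent to the coordinate norms, with constants independent of $A$. Therefore $\sigma_1\leq C|Av|/|v|$, and \eqref{twosidedineq} applies.
\end{proof}

Let $J$ be the matrix with ones just above the diagonal and zeros elsewhere. Take
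\begin{align}\label{bidiag}
A=I+kJ\,,\qquad v=\big((-k)^{2\gamma-1},\ldots,-k,1\big)^T\,.
\end{align}
Then $|Av|=1$ and $|v|\geq k^{2\gamma-1}$. With $\ep=\delta/k$, Lemmas \ref{realize} and \ref{matrix} give bundles for which
\begin{align*}
\mu_{2,1}\leq C\,k^{-4\gamma}\leq C\,\Vol(M)^{4\gamma}\,.
\end{align*}
The number $\mu_{2,1}$ is an eigenvalue on both $2$-forms and $3$-forms. Since $b_1(N)=4\gamma$, the exponent in \eqref{fourdim} is optimal. This completes the proof of Theorem \ref{twosided}.

\subsection{Collapsing a fixed manifold}

For Theorem \ref{main}, we need a sequence of Euler classes whose total spaces are all diffeomorphic. Write matrices of size $2\gamma$ in blocks corresponding to the two Lagrangian halves of the symplectic basis, and set
\begin{align*}
A(B)=\begin{pmatrix}0&B\\ I&0\end{pmatrix}
\end{align*}
for an integer matrix $B$ of size $\gamma$.

\begin{lemma}\label{conj}
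The diffeomorphism type of the circle bundle with Euler class $e_{A(B)}$ depends only on the conjugacy class of $B$ under $GL_\gamma(\Z)$.
\end{lemma}
\begin{proof}
For $X\in GL_\gamma(\Z)$, the matrix $S=X\oplus(X^T)^{-1}$ is symplectic. The mapping class group of $\Sigma$ surjects onto $Sp_{2\gamma}(\Z)$ \cite[Chapter 6]{FM}, so there is a diffeomorphism $f$ of $\Sigma$ with $f^*x_j=\sum_iS_{ij}x_i$. We have
\begin{align*}
(f\times f)^*e_A=e_{SAS^T}\,,\qquad S\,A(B)\,S^T=A(XBX^{-1})\,.
\end{align*}
Principal circle bundles are classified by their Euler classes, so the two bundles are related by pullback under $f\times f$.
\end{proof}

Identify $\Z^\gamma$ with the integer polynomials in $t$ of degree less than $\gamma$, using the monomial basis, and define
\begin{align*}
B_k\,q=\frac{d}{dt}\big((t+k)\,q\big)\,.
\end{align*}
These operators have three properties.
\begin{itemize}
\item[(i)] The entries of $B_k$ are $O(k)$ for $k\geq1$, and $\det B_k=\gamma!$.
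\item[(ii)] We have $B_k=X_kB_0X_k^{-1}$, where $X_k\in GL_\gamma(\Z)$ is the translation $q(t)\mapsto q(t+k)$.
\item[(iii)] The polynomial $q_k=\big(t^\gamma-(-k)^\gamma\big)/(t+k)$ has constant term $(-k)^{\gamma-1}$ and satisfies $B_kq_k=\gamma\,t^{\gamma-1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
First let $n=5$. By (i) and Lemma \ref{realize}, there are $(\delta/k)$-circle bundles over $N$ with Euler classes $e_{A(B_k)}$. By (ii) and Lemma \ref{conj}, their total spaces are diffeomorphic to one manifold $M$. We obtain metrics $g_k$ on $M$ with
\begin{align*}
|K|\leq1\,,\qquad \diam(M,g_k)\leq\diam N+\pi\delta\,,\qquad \Vol(M,g_k)=2\pi\delta\Vol(N)/k\,.
\end{align*}
Apply Lemma \ref{matrix} to $v=(0,q_k)$. By (iii),
\begin{align*}
\mu_{2,1}(M,g_k)\leq C\,\frac{\delta^2}{k^2}\cdot\frac{\gamma^2}{k^{2\gamma-2}}\leq C\,\Vol(M,g_k)^{2\gamma}\,.
\end{align*}
This is a positive eigenvalue on $2$-forms and on $3$-forms, which proves the first inequality in \eqref{mainineq}.

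For $n>5$, take the product with a fixed flat torus $T^{n-5}$ of diameter at most one. The curvature bound is preserved. Wedging the two eigenforms with parallel forms on the torus produces eigenforms with the same eigenvalue in all degrees from $2$ to $n-2$.

Under \eqref{bounds}, Cheeger's injectivity radius estimate \cite{Cheeger,HK} gives $\inj\geq c(n,D)\Vol$. So the second inequality in \eqref{mainineq} follows from the first.

Finally, Budzinski, Curien and Petri \cite{BCP} proved that the least diameter of a hyperbolic surface of genus $\gamma$ is $(1+o(1))\log\gamma$. Rescale a surface with this diameter to curvature $-3/4$ and use it as $\Sigma$. Then
\begin{align*}
\diam N=\big(\sqrt{8/3}+o(1)\big)\log\gamma\,.
\end{align*}
Since $\sqrt{8/3}<2$, our metrics have diameter at most $2\log\gamma$ when $\gamma$ is large.
\end{proof}

\section{Examples}

We now apply Theorem \ref{twosided} to other bases. In the first example, the eigenvalue that violates \eqref{volsq} can be computed exactly.

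\begin{ex}
Let $N=\R^4/\Z^4$ with its flat metric and coordinates $x_1,x_2,y_1,y_2$. Consider
\begin{align*}
e_k=dx_1\w dy_1+dx_2\w dy_2+k\,dx_1\w dy_2\,.
\end{align*}
The substitution $y_1\mapsto y_1+ky_2$ carries $e_0$ to $e_k$, so every total space is the same five-dimensional Heisenberg nilmanifold. Take $\om=2\pi e_k$ and $\ep=\delta/k$. The wedge product with $\om$ commutes with $P$, so the cone on harmonic forms is an orthogonal summand of the de Rham complex of $M$. On $1$-forms, the wedge product with $e_k$ has singular values
\begin{align*}
s_\pm=\tfrac12\left(\sqrt{k^2+4}\pm k\right),
\end{align*}
each with multiplicity two. Hence $4\pi^2\ep^2s_-^2$ is an eigenvalue on coexact $2$-forms. It is asymptotic to $4\pi^2\delta^2k^{-4}$, whereas the volume is $2\pi\delta/k$. The exponent $4=b_1(N)$ again agrees with \eqref{fourdim}.
\end{ex}

\begin{ex}
If $\dim N\leq3$, then the map \eqref{cup} has rank at most one in every degree. Theorem \ref{twosided}(B) gives $\lambda_p\geq c'\Vol(M)^2$ for all $\ep$-circle bundles over $N$. Thus five is the least dimension in which circle bundles over a fixed base can violate \eqref{volsq}. For $p=1$, the rank is at most one over any base, and we recover the estimate of \cite{CC2} for $1$-forms.
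\end{ex}

The next example shows that a non-trivial fundamental group is not needed.

\begin{ex}
Wall \cite{Wall} proved the following realization theorem. Suppose that $H$ is a finitely generated free abelian group, $F$ is a symmetric trilinear integer form on $H$, and $p_1\in\Hom(H,\Z)$. Assume that
\begin{align*}
F(x,x,y)\equiv F(x,y,y)\pmod 2\,,\qquad p_1(x)\equiv4F(x,x,x)\pmod{24}\,.
\end{align*}
Then there is a smooth, simply connected spin six-manifold $N$ with torsion-free homology, with $H^2(N;\Z)=H$, and with triple cup product $F$.

Fix $\ell\geq2$ and take $H=\Z^\ell\oplus\Z^\ell\oplus\mathrm{Mat}_\ell(\Z)$. Define $F(u,v,A)=6\,u^TAv$ when the three arguments lie in the three respective summands, and let $F$ vanish when two arguments lie in the same summand. The congruences hold with $p_1=0$. Give the resulting manifold $N$ a metric with $|K|\leq3/4$, and let $e_k=(0,0,I+kJ)$. These classes are primitive, so the associated circle bundles $M_k$ are simply connected.

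The cup product with $e_k$ from $H^2$ to $H^4\cong\Hom(H^2,\R)$ has the third summand as its kernel. On the other two summands it is given by $6(I+kJ)$ and its transpose. Using the vector in \eqref{bidiag}, with $\ell$ in place of $2\gamma$, we find $\sigma_1\leq Ck^{1-\ell}$. Lemma \ref{realize} and Theorem \ref{twosided}(A) now give simply connected seven-manifolds with $|K|\leq1$, bounded diameter, volume tending to zero, and
\begin{align*}
\lambda_3(M_k)\leq C\,\Vol(M_k)^{2\ell}\,.
\end{align*}
\end{ex}

\begin{rmk}
These examples are consistent with the count of small eigenvalues in \cite{CC2,Lott}, which involves only the rank of the cup product. In Theorem \ref{main}, that rank is constant along the sequence. What changes is the distance from the cup product map to the maps of lower rank, and this distance is $\sigma_1$.
\end{rmk}

\section{Discussion}

We have worked with two-forms because they are the curvatures of circle bundles, but Proposition \ref{gauge} applies in any even degree. Let $\psi$ be a closed form of degree $2j$ on $N$, and let $W=\psi\w{}$ have operator norm at most $\Lambda$, where $\Lambda\geq1$. On the complex $\Om^\bullet(N)\oplus\Om^{\bullet-2j+1}(N)$ with differential $d_W$, the proofs in Sections 2.2 and 2.3 give
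\begin{align*}
c(\Lambda,\nu)\,\tau_i^2\leq\mu_{p,i}\leq\tau_i^2\quad(1\leq i\leq r)\,,\qquad\qquad \mu_{p,r+1}\geq c(\Lambda,\nu)\,.
\end{align*}
Here $\tau_1\leq\cdots\leq\tau_r$ are the non-zero singular values of $[\psi]\cup:H^{p-2j+1}(N;\R)\to H^{p+1}(N;\R)$. When $\psi$ is a power of a symplectic form, this describes the bottom of the positive spectrum of the cone Laplacians of \cite{CTT} in terms of the Lefschetz maps.

For circle bundles, our results determine the order of growth of the best exponent. Suppose that an $\ep$-circle bundle has dimension $n$ and diameter at most $D$. Its base has diameter at most $D$, and has curvature at least $-1$ by O'Neill's formula. Gromov's theorem \cite{Gromov} bounds the Betti numbers of the base by $C(n)^{1+D}$. So Theorem \ref{twosided}(B) gives a lower bound by a power of the volume with exponent at most $2\,C(n)^{1+D}$, and with a constant depending on the base. For $n\geq5$, the examples of Theorem \ref{main} show that exponential growth in $D$ is necessary.

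We have not proved an upper bound on the exponent for arbitrary metrics satisfying \eqref{bounds}. Our counterexamples also do not address $1$-forms, or dimensions $n\leq4$, where the whole spectrum is determined by functions and $1$-forms.

\end{document}
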